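\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spt}{Spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\large \textbf{ISOPERIMETRY FROM THE SINGULAR SET}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
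\noindent We show that a region in a closed manifold is isoperimetric for some metric exactly when, for some metric, it is a volume-constrained minimiser near its singular set. We then construct isoperimetric boundaries of any prescribed mean curvature whose singular set is any compact subset of a submanifold of codimension at least eight with trivial normal bundle.
\end{abstract}

\tableofcontents

\section{Introduction}

Which subsets of a closed manifold solve the isoperimetric problem for some Riemannian metric? Marshall-Stevens and Niu \cite[Theorem 1]{MN26a} proved that a connected, separating hypersurface bounds such a set if it is uniquely area-minimising in a tubular neighbourhood. They deduced that every smooth, connected, separating hypersurface occurs. Here we give a necessary and sufficient condition, which involves only an arbitrarily small neighbourhood of the singular set (see Theorem \ref{thm: localisation} and Corollary \ref{cor: characterisation}). Neither the region nor its boundary need be connected, and the mean curvature may take any value. The metric is changed conformally, the region becomes the unique minimiser, and the fraction of the volume that it encloses can be prescribed.

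\bigskip

Singular isoperimetric boundaries were first constructed by Niu \cite{N24}. Building on work of Smale \cite{S99,S00}, minimal examples singular along closed submanifolds were given in \cite{MN26a}. Examples with non-zero mean curvature were then obtained in \cite{MN26b}, by way of a minimisation theorem for isolated singularities. In another direction, Simon \cite{S23} constructed stable minimal hypersurfaces in smooth metrics on Euclidean space, modelled on cylinders over quadratic cones, whose singular set is any closed subset of the axis. Liu \cite{L26} recently proved that these are area-minimising, for a range of cones that includes the Simons cone. Both arguments use the rotational symmetry of the cone.

We construct local minimisers with an arbitrary closed singular set for \emph{every} strictly stable, strictly minimising regular cone and \emph{every} constant mean curvature (see Theorem \ref{thm: models}). Together with Theorem \ref{thm: localisation}, this shows that in any closed manifold of dimension $n+1\geq 8$, any compact subset of $\R^{n-7}$ is the singular set of an isoperimetric boundary with prescribed mean curvature and volume fraction (see Theorem \ref{thm: singular} and Corollary \ref{cor: fractal}). As far as we know, no isoperimetric boundary with non-zero mean curvature and a non-isolated singularity was previously known, and Theorem \ref{thm: models} is new for non-quadratic cones even in the minimal case.

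\subsection{Strategy}

Theorem \ref{thm: localisation} is proved in two stages. As in \cite{S99,MN26a}, a conformal change makes the regular part of the boundary very stable. As in \cite{W94,G96}, minimisers in thin neighbourhoods are graphs over compact pieces of the regular part. Multiplying the height of such a graph by a cosine cutoff produces a competitor supported near the singular set, at a cost quadratic in the height; this is a nonlinear form of the IMS localisation formula for Schr\"odinger operators. The stability pays for this cost, and no information about the singularities is needed. We then enlarge the metric away from the boundary, following the idea of \cite{MN26a}. We use a different constant factor on each complementary component, so that the volume constraint determines which components a competitor must fill.

\bigskip

The outline of Theorem \ref{thm: models} is due to Simon \cite{S23}. Away from the desired singular set one replaces the cone by a very small leaf of the foliation of \cite{HS85}, solves the mean curvature equation in a cusp, and removes the remaining error by a change of metric vanishing to infinite order. (Conformal factors of this kind also appear in \cite{HSp26}.) In place of symmetry we use a barrier, related to those of \cite{Sz21}, and a contraction mapping. Minimality is proved with a subcalibration, as in \cite{DP09,DM14,L26}; see \cite{N26} for a related quantitative result on the cone itself. Our vector field is given by a single formula for the cone and for all its leaves, and its inequalities survive scale-invariant perturbations.

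\bigskip

Section \ref{sec: localisation} proves Theorem \ref{thm: localisation}, and Section \ref{sec: models}, which is independent of it, proves Theorem \ref{thm: models}. Section \ref{sec: applications} gives the applications.

\subsection{Notation}

\begin{itemize}
\item $M$ is a smooth, closed, connected manifold of dimension $n+1\geq2$, and all metrics on it are smooth. We write $\Vol_g(E)$ for volume and $\Per_g(E;U)$ for the perimeter of $E$ in $U$. Sets of finite perimeter are identified if they differ by a null set.

\item A set is \textbf{isoperimetric} if it has least perimeter among sets of its volume. It is a \textbf{volume-constrained minimiser} in an open set $W$ if it has least perimeter among those sets of its volume which differ from it only in a compact subset of $W$.

\item A \textbf{region} is an open set $\Omega\subset M$ of finite, non-zero perimeter whose boundary, $\Sigma$, is the support of its perimeter measure and has the following regularity. Let $\Reg(\Sigma)$ be the set of boundary points near which $\Omega$ is a smooth domain; then $\Sing(\Sigma)=\Sigma\setminus\Reg(\Sigma)$ has Hausdorff dimension at most $n-7$. By \cite{GMT83,M03}, an isoperimetric set of non-zero perimeter is a region, and the regular part of its boundary has constant mean curvature.

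\item The mean curvature is $H_\Sigma=\dv_\Sigma\nu$, where $\nu$ is the outward unit normal. In the metric $e^{2f}g$ it becomes $e^{-f}(H_\Sigma+n\partial_\nu f)$. Given a region $\Omega$ and $H\in\R$, we set
\[
v_g(E)=\Vol_g(E)-\Vol_g(\Omega),\qquad \cE_g(E)=\Per_g(E)-\Per_g(\Omega)-Hv_g(E).
\]

\item A minimal hypercone $\bC\subset\R^{m+1}$ is \textbf{regular} if its only singular point is the origin; we exclude hyperplanes. Let $\mu_1<0$ and $\varphi_1>0$ be the first eigenvalue and eigenfunction of $-\Delta-|\mathrm{I\!I}|^2$ on its link. The cone is \textbf{strictly stable} if $\mu_1>-(m-2)^2/4$. It is \textbf{strictly minimising} if it is area-minimising and, for some $\Theta>0$ and all small $\varepsilon>0$, every integral current with the same boundary as $\bC\cap B_1$ which avoids $B_\varepsilon$ has mass at least $|\bC\cap B_1|+\Theta\varepsilon^m$. The Simons cone in $\R^8$ has both properties \cite{HS85}.

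\item We write $a\approx b$ if $cb\leq a\leq Cb$, where $c,C>0$ are constants which may change from line to line.
\end{itemize}

\section{Localisation}\label{sec: localisation}

The hypothesis of our main theorem is empty for smooth boundaries, where one may take $W=\emptyset$ and any $H$.

\begin{theorem}\label{thm: localisation}
Let $\Omega$ be a region in $(M,g)$ with boundary $\Sigma$, and let $H\in\R$ and $s\in(0,1)$. Suppose that there is an open set $W\supset\Sing(\Sigma)$ in which $\Omega$ is a volume-constrained minimiser and $\Reg(\Sigma)$ has mean curvature $H$. Then there is $f\in C^\infty(M)$, vanishing on $\Sigma$ and near $\Sing(\Sigma)$, such that in the metric $h=e^{2f}g$:
\begin{enumerate}
\item $\Reg(\Sigma)$ has mean curvature $H$, and $\Vol_h(\Omega)=s\Vol_h(M)$.
\item $\Omega$ is isoperimetric, and it is the only isoperimetric set of its volume, apart from its complement when $s=\frac12$.
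\end{enumerate}
\end{theorem}

We first pass from a neighbourhood of the singular set to a neighbourhood of the whole boundary. Write $N_\delta=\{\dist(\cdot,\Sigma)<\delta\}$.

\begin{lemma}\label{lem: tube}
Under the hypotheses of Theorem \ref{thm: localisation} there are $f_1\in C^\infty(M)$, vanishing on $\Sigma$ and near $\Sing(\Sigma)$, a constant $A>0$, and a neighbourhood $N_*$ of $\Sigma$ with the following properties. In the metric $g_1=e^{2f_1}g$, $\Reg(\Sigma)$ has mean curvature $H$, and
\begin{equation}\label{eq: tube}
\cE_{g_1}(E)+Av_{g_1}(E)^2\geq0\qquad\text{whenever }E\Delta\Omega\subset N_*.
\end{equation}
If equality holds, then $E$ agrees with $\Omega$ near some point of each connected component of $\Reg(\Sigma)$.
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} The function $H-H_\Sigma$ has compact support in $\Reg(\Sigma)$. Choose $f_0$, supported near that set, with $f_0=0$ and $n\partial_\nu f_0=H-H_\Sigma$ on $\Reg(\Sigma)$. Replacing $g$ by $e^{2f_0}g$ and shrinking $W$, we may assume that $H_\Sigma\equiv H$.

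There are an open set $W_0\supset\Sing(\Sigma)$ and $A_0>0$ such that
\begin{equation}\label{eq: penalised}
\cE_g(E)\geq-A_0v_g(E)^2\qquad\text{whenever }E\Delta\Omega\subset\subset W_0.
\end{equation}
If $\Sigma$ is smooth we take $W_0=\emptyset$. Otherwise, fix a small closed ball in $W\setminus\Sing(\Sigma)$ centred on $\Reg(\Sigma)$. A smooth variation in this ball changes the volume by any small amount $-v$, and changes the perimeter by $-Hv+O(v^2)$. Take $W_0\subset W$ disjoint from the ball and of small volume. Then \eqref{eq: penalised} follows by restoring the volume of $E$ in the ball and using the minimality of $\Omega$ in $W$.

Testing \eqref{eq: penalised} with $\Omega\setminus B_r(p)$ gives $\Per_g(\Omega;B_r(p))\leq Cr^n$ for $p\in\Sing(\Sigma)$ and small $r$. As $\mathcal H^{n-1}(\Sing(\Sigma))=0$, the singular set can be removed by cutoff functions whose gradients are arbitrarily small in $L^1(\Sigma)$. Each component of $\Reg(\Sigma)$ is therefore a varifold in $M$ with mean curvature bounded by $|H|$. The monotonicity formula bounds its area from below, so there are finitely many components.

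\bigskip

\emph{Step 2: the metric.} Choose $\vartheta:\Sigma\to[0,\frac\pi2]$, smooth and compactly supported in $\Reg(\Sigma)$, and equal to $\frac\pi2$ on a relatively open set $\Sigma_1$ with $\Sigma\setminus\Sigma_1\subset W_0$. Choose $\psi\in C_c^\infty(\Reg(\Sigma);[0,1])$, equal to $1$ near $\Spt(\vartheta)$ and not identically zero on any component of $\Reg(\Sigma)$. Let $U\subset\subset\Reg(\Sigma)$ be a neighbourhood of $\Spt(\psi)$. Take Fermi coordinates $(x,t)$ on a tube $U\times(-2\tau,2\tau)$, so thin that $t$ is the signed distance to $\Sigma$. In this tube
\[
\Omega=\{t<0\},\quad g=g_t+dt^2,\quad dV_g=j(x,t)\,dA\,dt,\quad j=1+Ht+O(t^2).
\]
Let $f_1=\Lambda\psi(x)t^2$ for $|t|\leq\tau$, cut off to have compact support in the tube. This change does not affect the mean curvature of $\Sigma$. We will choose $\Lambda$ large and then $\delta\leq\Lambda^{-1}$ small. Set $A=2A_0$.

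By the direct method, $\cE_{g_1}+Av_{g_1}^2$ has a minimiser among sets with $E\Delta\Omega\subset N_\delta$. Let $E$ be any such minimiser. Suppose that $F$ differs from $E$ in a compact subset of $U\times(-\tau,\tau)$. Its truncation in the tube, $(F\cap\{t<\delta\})\cup\{t\leq-\delta\}$, is admissible. The divergence theorem, applied to the unit normal of the level sets of $t$, shows that truncation increases perimeter by at most a constant times $\Vol_{g_1}(E\Delta F)$. Hence
\[
\Per_{g_1}(E)\leq\Per_{g_1}(F)+C(\Lambda)\Vol_{g_1}(E\Delta F),
\]
with $C(\Lambda)$ independent of $\delta$. Sets which satisfy such an inequality uniformly, and converge in $L^1$ to a smooth domain, have boundaries converging locally as $C^1$ graphs \cite[Chapter 26]{Ma12}. So, for small $\delta$, over a neighbourhood of $\Spt(\psi)$ we have $E=\{t<u(x)\}$, with $u\in C^1$ and $|u|\leq\delta$. Put
\[
D=\int_\Sigma\psi u^2\,dA.
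\]

\emph{Step 3: cutting off.} From now on constants are independent of $\Lambda$ and $\delta$. Let $E'$ be obtained from $E$ by replacing $u$ with $u'=u\cos\vartheta$. Then $E'\Delta\Omega$ lies within distance $\delta$ of $\Sigma\setminus\Sigma_1$, so \eqref{eq: penalised} applies to $E'$ when $\delta$ is small.

With $\Phi(z)=\sqrt{1+z}-1$, the graph of $u$ contributes to $\cE_g$ the integrand
\[
j(x,u)\Phi(|du|^2_{g_u})+\Big(j(x,u)-1-H\int_0^uj\,dt\Big)=j(x,u)\Phi(|du|^2_{g_u})+O(u^2).
\]
Since $du'=\cos\vartheta\,du-u\sin\vartheta\,d\vartheta$, Young's inequality gives
\[
|du'|_{g_u}^2\leq(1-\tfrac12\sin^2\vartheta)|du|^2_{g_u}+Cu^2.
\]
Moreover $|u-u'|\leq\delta\sin^2\vartheta$. For small $\delta$ it follows that
\[
|du'|^2_{g_{u'}}\leq(1-\tfrac14\sin^2\vartheta)|du|^2_{g_u}+Cu^2,\qquad j(x,u')\leq(1+C\delta\sin^2\vartheta)j(x,u).
\]
The function $\Phi$ is concave, with $\Phi'\leq\frac12$ and $z\Phi'(z)\geq\frac12\Phi(z)$. Thus $\Phi((1-a)z+z')\leq(1-\frac a2)\Phi(z)+\frac12z'$ for $a\in[0,1]$ and $z,z'\geq0$. The integrand for $u'$ therefore exceeds that for $u$ by at most $Cu^2$. As $\psi=1$ wherever $u'\neq u$, we obtain
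\[
\cE_g(E')\leq\cE_g(E)+CD,\qquad |v_g(E')-v_g(E)|\leq CD^{1/2}.
\]
The conformal factor leaves the perimeter of $\Omega$ unchanged, while
\[
\Per_{g_1}(E)\geq\Per_g(E)+\tfrac n2\Lambda D,\qquad|v_{g_1}(E)-v_g(E)|\leq C\Lambda\delta D\leq CD.
\]
Combining these estimates with \eqref{eq: penalised} gives
\[
\cE_{g_1}(E)\geq-A_0v_g(E')^2+(\tfrac n2\Lambda-C)D\geq-2A_0v_{g_1}(E)^2+(\tfrac n2\Lambda-C')D.
\]
Fix $\Lambda$ with $\frac n2\Lambda\geq C'+1$, then fix $\delta$, and let $N_*=N_\delta$. This proves \eqref{eq: tube}. A set giving equality is itself a minimiser, so it has $D=0$ and agrees with $\Omega$ over $\{\psi>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: localisation}]
We rename the metric of Lemma \ref{lem: tube} as $g$, and put $P=\Per_g(\Omega)$ and $B=|H|+A$. Let $C_M$ be a constant such that $\Vol_g(G)^{n/(n+1)}\leq C_M\Per_g(G)$ whenever $\Vol_g(G)\leq\frac12\Vol_g(M)$. Fix $\varepsilon\in(0,1)$ with
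\begin{equation}\label{eq: epsilon}
2B(8C_M)^{\frac{n+1}{n}}(2B\varepsilon)^{\frac1n}\leq\tfrac14.
\end{equation}

\emph{Step 1: the metric.} Choose a neighbourhood $N\subset\subset N_*$ of $\Sigma$, with smooth boundary and $\Vol_g(N)<\varepsilon$, such that $M\setminus\overline N$ meets both $\Omega$ and its complement. Let $R_1,\dots,R_k$ be the components of $M\setminus\overline N$, and let $I_0=\{i\,|\,R_i\subset\Omega\}$. Choose weights $a_i>0$ with
\[
\sum_{i\in I_0}a_i=s,\qquad\sum_{i\notin I_0}a_i=1-s.
\]
On this product of open simplices, the affine function $\sum_{i\in I}a_i$ is constant only if $I$ is $\emptyset$, $I_0$, $I_0^c$ or $\{1,\dots,k\}$. For a generic choice of weights, therefore,
\begin{equation}\label{eq: generic}
\sum_{i\in I}a_i=s\quad\text{only if}\quad I=I_0,\text{ or }s=\tfrac12\text{ and }I=I_0^c.
\end{equation}

Let $L$ be large, $\tau=L^{-n-2}$ and $d=\dist_g(\cdot,N)$. Write $R_i^\tau=R_i\cap\{d>\tau\}$ and $R^\tau=\bigcup_iR_i^\tau$. Constants may now depend on $N$ and the weights, but not on $L$. Fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Define $h=\phi^2g$, where
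\[
\phi=1\ \text{ on }\overline N,\qquad\phi=1+(\phi_i-1)\eta(d/\tau)\ \text{ on }R_i.
\]
The constants $\phi_i\approx L$ are determined by requiring that $\phi_i^{n+1}\Vol_g(R_i)$ equal $\beta a_iL^{n+1}$ for $i\in I_0$, and $a_iL^{n+1}$ otherwise. For $\beta$ near $1$ the set $\{d\leq\tau\}$ has bounded $h$-volume. By the intermediate value theorem there is $\beta=1+O(L^{-n-1})$ for which $\Vol_h(\Omega)=s\Vol_h(M)$. Then conclusion 1 holds, and $\Vol_h(R_i^\tau)=a_iL^{n+1}+O(1)$.

\bigskip

\emph{Step 2: locating a minimiser.} Let $E$ be isoperimetric in $(M,h)$ with the same volume as $\Omega$, so that $\Per_h(E)\leq P$. The relative isoperimetric inequality holds in $(R_i^\tau,g)$ uniformly in small $\tau$, and it is scale-invariant. Hence each $R_i^\tau$ lies either in $E$ or in its complement, up to a set of bounded $h$-volume. If $I$ indexes those of the first kind, then $\sum_{i\in I}a_i=s+O(L^{-n-1})$. For large $L$, \eqref{eq: generic} gives $I=I_0$, after possibly replacing $E$ by its complement when $s=\frac12$. So $G=E\Delta\Omega$ satisfies $\Vol_g(G\cap R^\tau)\leq CL^{-n-1}$.

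Let $\mu$ be the perimeter measure of $E$ in the metric $g$, and set
\[
q=\Per_h(E)-\Per_g(E)=\int(\phi^n-1)\,d\mu\in[0,P].
\]
We will show that $q=0$. Note that $\Per_h(E;R^\tau)\leq2q$ for large $L$.

Let $G_i=G\cap R_i^\tau$, and let $T_i$ be the $g$-area of the trace of $G_i$ on $\partial R_i^\tau$. The divergence theorem, for a fixed vector field of length at most one which equals $-\nabla d$ near $\partial R_i$, gives
\begin{equation}\label{eq: trace}
T_i\leq\mu(R_i^\tau)+C\Vol_g(G_i).
\end{equation}
Thus $\Vol_g(G_i)^{n/(n+1)}\leq C_M(2\mu(R_i^\tau)+C\Vol_g(G_i))$. Since $\Vol_g(G_i)$ is small, the last term can be absorbed, leaving $\Vol_g(G_i)^{n/(n+1)}\leq4C_M\mu(R_i^\tau)$. Rescaling by $\phi_i$ and summing, we find that
\begin{equation}\label{eq: V}
V:=\Vol_h(G\cap R^\tau)\leq(8C_Mq)^{\frac{n+1}{n}}\leq Cq,\qquad T_i\leq CL^{-n}q.
\end{equation}

Next consider the layer $\{0<d<\tau\}$. Integrating along the normal lines of $\partial N$ shows that, for almost every $a\in(0,\tau)$,
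\[
\mathcal H^n_g(G\cap R_i\cap\{d=a\})\leq C\big(T_i+\mu(R_i\cap\{a<d\leq\tau\})\big).
\]
Multiply by the value of $\phi^n-1$ on $R_i\cap\{d=a\}$. As $\phi$ is non-decreasing in $d$, the right-hand side becomes at most $Cq$. Since $\phi^{n+1}-1\leq CL(\phi^n-1)$, it follows that
\begin{equation}\label{eq: V'}
V':=\int_{G\cap\{0<d<\tau\}}(\phi^{n+1}-1)\,dV_g\leq CL\tau q\leq CL^{-1}q.
\end{equation}

\emph{Step 3: comparison.} Let $E'$ agree with $\Omega$ in $R^\tau$ and with $E$ elsewhere, and put $v=v_g(E')$. For large $L$ we have $E'\Delta\Omega\subset N_*$ and $|v|\leq\varepsilon$. Since $v_h(E)=0$, we also have $|v|\leq V+V'$. By \eqref{eq: trace} and \eqref{eq: V},
\[
\Per_g(E')\leq\Per_g(E)-\mu(R^\tau)+\sum_iT_i\leq\Per_g(E)+CL^{-n-1}q.
\]
Lemma \ref{lem: tube} gives $\Per_g(E')\geq P-B|v|$. Hence
\[
0\geq\Per_h(E)-P\geq q-CL^{-n-1}q-B|v|,
\]
and so $q\leq2B|v|$ for large $L$. In particular $q\leq2B\varepsilon$. Now \eqref{eq: epsilon}, \eqref{eq: V} and \eqref{eq: V'} yield
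\[
q\leq2B(V+V')\leq(\tfrac14+CL^{-1})q.
\]
Fixing $L$ large, we conclude that $q=0$. Therefore $E=E'$, $v_g(E)=0$ and $\Per_g(E)\leq P$. Equality must then hold in \eqref{eq: tube}, and $\Per_h(E)=P$.

\bigskip

\emph{Step 4: uniqueness.} Let $\Sigma'$ be a component of $\Reg(\Sigma)$. By Lemma \ref{lem: tube}, $E$ agrees with $\Omega$ near some point of $\Sigma'$. As $E$ is isoperimetric, $\Reg(\partial E)$ then has constant mean curvature $H$. The set $\Sigma'\setminus\Sing(\partial E)$ is connected, because $\Sing(\partial E)$ is closed and $\mathcal H^{n-1}$-null. By unique continuation for the constant mean curvature equation, $E$ agrees with $\Omega$ near every point of this set. So $\partial E$ contains almost all of $\Sigma$, with the same outward normal. The perimeters are equal, so the indicator functions of $E$ and $\Omega$ have the same distributional gradient, and $E=\Omega$.
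\end{proof}

An isoperimetric region is a volume-constrained minimiser in every open set. Also, a volume-constrained minimiser in $W$ has constant mean curvature on the regular part of its boundary in $W$. We therefore obtain:

\begin{corollary}\label{cor: characterisation}
A region in $M$ is isoperimetric for some metric if and only if, for some metric, it is a volume-constrained minimiser in a neighbourhood of the singular set of its boundary. The same holds with both metrics restricted to a given conformal class.
\end{corollary}

\begin{remark}
Theorem \ref{thm: localisation} contains Theorems 1 and 2 and Corollaries 1 and 2 of \cite{MN26a}. It dispenses with their assumptions of connectedness, of uniqueness, of minimisation along the regular part, and on the topology of the neighbourhood.
\end{remark}

\section{Local models}\label{sec: models}

We now construct sets to which Theorem \ref{thm: localisation} applies.

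\begin{theorem}\label{thm: models}
Let $\bC\subset\R^{m+1}$ be a strictly stable, strictly minimising regular hypercone. Let $(\Gamma,h_\Gamma)$ be a closed Riemannian manifold of dimension $\ell$, let $K\subset\Gamma$ be closed, and let $H\in\R$. Then there are a ball $B\subset\R^{m+1}$ centred at the origin, an open set $\Omega\subset B\times\Gamma$, and $f\in C^\infty(B\times\Gamma)$ vanishing to infinite order on $\{0\}\times\Gamma$, such that in the metric $e^{2f}(g_{\mathrm{eucl}}+h_\Gamma)$:
\begin{enumerate}
\item $\Omega$ minimises $\Per-H\Vol$ with respect to compactly supported perturbations in $B\times\Gamma$. In particular, $\Reg(\partial\Omega)$ has mean curvature $H$.
\item $\Sing(\partial\Omega)=\{0\}\times K$, and at each singular point the unique tangent cone is $\bC\times\R^\ell$.
\end{enumerate}
\end{theorem}

Write $n=m+\ell$, $g_0=g_{\mathrm{eucl}}+h_\Gamma$, and $r=|x|$ for $(x,y)\in\R^{m+1}\times\Gamma$. We call $\{0\}\times\Gamma$ the \textbf{axis}. The notation $a=\cO(b)$ means that $|\nabla^ja|\leq C_jr^{-j}b$ for every $j\geq0$. Set
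\[
\gamma=\tfrac{m-2}{2}-\sqrt{\mu_1+\tfrac{(m-2)^2}{4}}\in\big(0,\tfrac{m-2}{2}\big).
\]
The Jacobi operator of $\bC$ then satisfies
\begin{equation}\label{eq: indicial}
L_\bC(r^p\varphi_1)=(p+\gamma)(p+m-2-\gamma)r^{p-2}\varphi_1.
\end{equation}
We use two known results.

\begin{itemize}
\item \textbf{The foliation} (\cite[Theorems 2.1 and 3.2]{HS85}; see also \cite[Section 2]{Sz21}). The two components of $\R^{m+1}\setminus\bC$ contain smooth, properly embedded minimal hypersurfaces $S_\pm$, each of which meets every ray in its component once and transversally. After scaling, outside a compact set $S_\pm$ is the normal graph over $\bC$ of $\pm r^{-\gamma}\varphi_1+\cO(r^{-\gamma-a})$, for some $a>0$.

\item \textbf{Perturbed cones} (\cite{CHS84}, in the form stated in \cite[Theorem 3]{MN26b}). There is $\kappa>0$ such that, for each $H\in\R$, some function $v=\cO(r^{1+\kappa})$ on a punctured neighbourhood of the origin in $\bC$ has normal graph of mean curvature $H$. The cited statement is for small $H$ and gives $C^{2,\alpha}$ bounds; scaling and interior elliptic regularity give this version.
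\end{itemize}
We decrease $\kappa$ so that $\kappa\leq\frac12$ and $\kappa<m-2-2\gamma$.

Define $F$ on $\R^{m+1}$ by $F=\pm\lambda^{1+\gamma}$ on $\lambda S_\pm$ for $\lambda>0$, and $F=0$ on $\bC$. For $\lambda\geq0$ let
\[
S(\lambda)=\{F=\lambda^{1+\gamma}\},\qquad\Omega(\lambda)=\{F<\lambda^{1+\gamma}\}.
\]
Let $\sigma_\lambda$ be the signed distance to $S(\lambda)$, negative in $\Omega(\lambda)$. Fix $\delta_0>0$ small, independently of $\lambda$. On $\cN_\lambda=\{|\sigma_\lambda|<\delta_0r\}$, both $\sigma_\lambda$ and the nearest point projection $\pi$ onto $S(\lambda)$ are then smooth and $\cO(r)$. Note that $r\geq c\lambda$ on $\cN_\lambda\cup\{\sigma_\lambda>0\}$. Finally, put
\[
t=\min\{|\sigma_\lambda|/r,\delta_0\}.
\]

\begin{lemma}\label{lem: field}
There are vector fields $X_\lambda$ on $\R^{m+1}\setminus\{0\}$ for $\lambda\geq0$, continuous in $(x,\lambda)$ and with distributional divergence locally bounded in $(x,\lambda)$, such that, with constants independent of $\lambda$:
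\begin{enumerate}
\item[(i)] $|X_\lambda|^2\leq1-ct^2$.
\item[(ii)] $|X_\lambda-\nabla\sigma_\lambda|\leq Ct$ on $\cN_\lambda$.
\item[(iii)] $\sgn(\sigma_\lambda)\dv X_\lambda\geq0$ almost everywhere, and $\sgn(\sigma_\lambda)\dv X_\lambda\geq ct/r$ almost everywhere on $\cN_\lambda\cup\{\sigma_\lambda>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the unit normal to the level sets of $F$, pointing towards increasing $F$. It is continuous away from the origin. By homogeneity, $|\nabla F|=(1+\gamma)|F|/|x\cdot\nu|$ off $\bC$. On $S_\pm$, for large $r$ and some $a'>0$,
\[
|x\cdot\nu|=(1+\gamma)r^{-\gamma}\varphi_1+\cO(r^{-\gamma-a'}).
\]
Hence $|\nabla F|\approx r^\gamma$, and $|\nabla F|$ extends continuously to $\bC\setminus\{0\}$, with value $r^\gamma/\varphi_1$. The derivative of $\nu$ along a leaf is the second fundamental form of that leaf, and
\[
\nabla_\nu\nu=\nabla^\top\log|\nabla F|=-\nabla^\top\log|x\cdot\nu|,
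\]
where $\top$ denotes the component tangent to the leaf. So $|\nabla\nu|\leq C/r$, and $\nu$ is locally Lipschitz away from the origin. The leaves are minimal, so $\dv\nu=0$. Also $|\nu-\nabla\sigma_\lambda|\leq Ct$ on $\cN_\lambda$, where we may assume that $\nu\cdot\nabla\sigma_\lambda\geq\frac12$.

With $R=(r^2+\lambda^2)^{1/2}$, we have
\[
|F-\lambda^{1+\gamma}|\approx tR^{1+\gamma}.
\]
On $\cN_\lambda$ this follows by integrating along the segment from $\pi(x)$ to $x$. Elsewhere it follows from homogeneity in $(x,\lambda)$ and compactness of $\{R=1,\ |\sigma_\lambda|\geq\delta_0r\}$. Now define
\[
Z=(F-\lambda^{1+\gamma})\,|\nabla F|\,R^{-2-2\gamma}x^\top,
\]
so that $|Z|\leq Ct$. A field tangent to the leaves satisfies
\[
\dv Z=\dv_{\mathrm{leaf}}Z-Z\cdot\nabla_\nu\nu=|\nabla F|\dv_{\mathrm{leaf}}(Z/|\nabla F|),
\]
and $\dv_{\mathrm{leaf}}x^\top=m$ by minimality. Thus, off $\bC$,
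\[
\dv Z=(F-\lambda^{1+\gamma})|\nabla F|R^{-2-2\gamma}\Big(m-(2+2\gamma)\frac{|x^\top|^2}{R^2}\Big).
\]
This is locally bounded and $Z$ is continuous across $\bC$, so the formula holds distributionally. Since $m>2+2\gamma$, we obtain $\sgn(\sigma_\lambda)\dv Z\approx tr^\gamma R^{-1-\gamma}$.

Let $\beta:\R\to[0,1]$ be smooth, equal to $z^2$ near $z=0$, positive elsewhere, and constant on $\{|z|\geq\delta_0/2\}$. Then $\beta(\sigma_\lambda/r)\approx t^2$, and its gradient is supported in $\cN_\lambda$ and bounded by $Ct/r$. For a small constant $\epsilon>0$, set
\[
X_\lambda=\big(1-\epsilon^{3/2}\beta(\sigma_\lambda/r)\big)(\nu+\epsilon Z).
\]
As $Z\perp\nu$, we have $|X_\lambda|\leq(1-c\epsilon^{3/2}t^2)(1+C\epsilon^2t^2)$, which gives (i). Property (ii) follows from the bounds on $\nu-\nabla\sigma_\lambda$ and $Z$. Finally, $\dv X_\lambda$ is the sum of $\epsilon(1-\epsilon^{3/2}\beta)\dv Z$ and a term supported in $\cN_\lambda$ and bounded by $C\epsilon^{3/2}t/r$. This gives (iii), because $R\approx r$ on $\cN_\lambda\cup\{\sigma_\lambda>0\}$.
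\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: models}]
Passing to the complement changes the sign of $H$, so we may assume that $H\geq0$. Fix a smooth cutoff $\chi:\R\to[0,1]$, equal to $1$ on $[-\delta_0/4,\delta_0/4]$ and supported in $(-\delta_0/2,\delta_0/2)$.

\bigskip

\emph{Step 1: the approximate solution.} With $v$ the graph function of the perturbed cone, and $\pi$ the projection onto $\bC$, let
\[
\Psi_0(x,y)=\big(x+\chi(\sigma_0/r)\,(v\nu)(\pi(x)),\,y\big).
\]
On some set $\{r<r_0\}$, with $r_0\leq1$, this is a $C^1$ diffeomorphism onto its image, and it is smooth off the axis. The metric $g_1=\Psi_0^*g_0$ satisfies $g_1=g_0+\cO(r^\kappa)$, and $\bC\times\Gamma$ has mean curvature $H$ with respect to $g_1$.

Choose a smooth function $\Gamma\to[0,1]$ with zero set $K$, and let $\theta$ be its product with a small constant $\theta_0>0$. All constants below are independent of $\theta_0$. Define
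\[
\rho=\theta^4,\qquad\lambda=e^{-1/\theta},\qquad w=\lambda^{1+\gamma}r^{-\gamma},\qquad\varepsilon=\theta_0^{4\kappa},
\]
with $\lambda=0$ on $K$. Then $\rho^\kappa\leq\varepsilon$, $\theta^2\leq\varepsilon$, and $\lambda\leq C_N\theta^N$ for every $N$. On $\Gamma\setminus K$,
\begin{equation}\label{eq: slow}
|\nabla^k\log\lambda|+|\nabla^k\log\rho|\leq C_k\theta^{-2k}\qquad(k\geq1).
\end{equation}
Let $\sigma(x,y)=\sigma_{\lambda(y)}(x)$, and put
\[
\widehat\Omega=\{\sigma<0\},\qquad\widehat\Sigma=\{\sigma=0\},\qquad\cN=\{|\sigma|<\delta_0r\}.
\]
From now on $\pi$ and $t$ are taken in each slice $\R^{m+1}\times\{y\}$ with $\lambda=\lambda(y)$. On $\cN$ we have $w\leq C\lambda\leq Cr$.

On $\cN_\lambda$ we have $\lambda\partial_\lambda\sigma_\lambda=-(x\cdot\nu)\circ\pi$, which is $\cO(w)$ as a function of $x$. By homogeneity the same bound holds for $(\lambda\partial_\lambda)^k\sigma_\lambda$. Hence, on $\cN$,
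\[
|\nabla_x^j\nabla_y^k\sigma|\leq C_{j,k}\,\theta^{-2k}r^{-j}w\qquad(j\geq0,\ k\geq1).
\]
For fixed $r>0$ the right-hand side vanishes to infinite order at $K$, so $\sigma$ is smooth on $\cN$. Moreover $(r/\theta^2)^kw/r\leq C_k\theta^2$, as one sees by treating $r\leq\rho$ and $r\geq\rho$ separately. Therefore
\begin{equation}\label{eq: tilt}
d_y\sigma=\cO(\varepsilon)\qquad\text{on }\cN.
\end{equation}
Where $r\geq\rho/2$, any power of $\theta^{-1}$ times $\lambda$ is bounded by a multiple of any power of $r$. So in that range $\widehat\Sigma$ is the graph over $\bC\times\Gamma$ of a function which is $\cO(r^N)$ for every $N$.

\bigskip

\emph{Step 2: the equation in the cusp.} Let $T=\widehat\Sigma\cap\{r<\rho(y)\}$, which lies over $\Gamma\setminus K$. (If $K=\Gamma$, Steps 2 and 3 are not needed.) For a function $u$ on $T$, let $H+\cM(u)$ be the $g_1$-mean curvature of
\[
\{(x+u(x,y)\nu(x),y)\,|\,(x,y)\in T\}.
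\]
Write $\cM(u)=\cM(0)-\cL u-Q(u)$, where $-\cL$ is the linearisation at $0$.

Given $(x_*,y_*)\in T$, put $\lambda_*=\lambda(y_*)$. On the ball of radius $c|x_*|$ about $(x_*,0)$ in $\R^{m+1}\times\R^\ell$, use the chart
\[
(x,y')\mapsto(\lambda(y)x/\lambda_*,\,y),\qquad y=\exp_{y_*}y'.
\]
It takes $S(\lambda_*)\times\R^\ell$ to $\widehat\Sigma$, and $\bC\times\R^\ell$ to $\bC\times\Gamma$. On this ball $r/\theta^2\leq Cr^{1/2}$. By \eqref{eq: slow}, both $\lambda/\lambda_*$ and $\rho/\rho(y_*)$ are $1+\cO(r^\kappa)$, and $g_1$ pulls back to $g_{\mathrm{eucl}}+\cO(r^\kappa)$. We draw three conclusions.

\begin{enumerate}
\item[(a)] In the chart,
\[
\cL=L_{S(\lambda_*)}+\Delta_{y'}+\cO(r^\kappa)\nabla^2+\cO(r^{\kappa-1})\nabla+\cO(r^{\kappa-2}).
\]

\item[(b)] $\cM(0)=\cO(r^{\kappa-2}w)$. If $r/\lambda$ is bounded, this holds because $w\approx r$ and $S(\lambda_*)\times\R^\ell$ is minimal in the Euclidean metric. If $r/\lambda$ is large, this hypersurface is the graph over $\bC\times\R^\ell$ of a function which is $\cO(w)$. The difference between the mean curvatures of a graph in the two metrics equals $H$ for the zero graph, and its linearisation has coefficients of the same sizes as the error terms in (a). So it equals $H+\cO(r^{\kappa-2}w)$ for our graph.

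\item[(c)] If $u$ and $\tilde u$ are small relative to $r$, then
\[
|Q(u)-Q(\tilde u)|_{0,\alpha}\leq Cr^{-3}\big(|u|_{2,\alpha}+|\tilde u|_{2,\alpha}\big)|u-\tilde u|_{2,\alpha}.
\]
Here $|\cdot|_{k,\alpha}$ is the $C^{k,\alpha}$ norm on the part of $T$ in the chart, with lengths in the domain measured in units of $|x_*|$, and $\alpha\in(0,1)$ is fixed.
\end{enumerate}

\emph{Step 3: solving the equation.} On $S=S_+$ the function $\zeta=x\cdot\nu\approx r^{-\gamma}$ is a positive Jacobi field. Let $U_\pm$ be positive smooth functions on $S$ which, outside a compact set, are the functions $r^{-\gamma\pm\kappa}\varphi_1$ transplanted from $\bC$. By \eqref{eq: indicial},
\begin{equation}\label{eq: U}
\pm L_SU_\pm\geq cr^{-\gamma\pm\kappa-2}\qquad\text{for large }r.
\end{equation}

We can modify $U_-$ on a compact set so that its inequality holds on all of $S$. To see this, let $q=U_-/\zeta$, which tends to zero at infinity. Choose $q_0>0$ so small that \eqref{eq: U} holds on $\{q\leq2q_0\}$. Let $G$ be smooth, concave and non-decreasing, equal to the identity on $[0,q_0]$ and constant on $[2q_0,\infty)$. Then
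\[
L_S(\zeta G(q))=G'(q)L_SU_-+\zeta G''(q)|\nabla q|^2\leq0.
\]
As $\zeta>0$, the Dirichlet problem for $L_S$ is solvable on compact smooth domains. So there is $U_0\in C_c^\infty(S)$ with $L_SU_0=-1$ near the compact set $\{q\geq q_0\}$. We replace $U_-$ by the sum of $\zeta G(q)$ and a small positive multiple of $U_0$.

On $T$ define
\[
\cB(x,y)=\lambda\big[A\zeta+U_--(\lambda/\rho)^\kappa U_+\big](x/\lambda),\qquad b=(\lambda/r)^\kappa+(r/\rho)^\kappa.
\]
Here $A$ is a large constant, chosen so that $\cB\approx w$. Note that
\begin{equation}\label{eq: b}
b\leq C,\qquad r^\kappa\leq\varepsilon b,\qquad w/r\leq Cb.
\end{equation}
In each slice, \eqref{eq: U} gives $L_{S(\lambda)}\cB\leq-cr^{-2}wb$. Indeed, on the compact part of $S$ where the inequality for $U_+$ may fail, the term involving $U_-$ dominates because $\lambda/\rho$ is small. In the chart of Step 2, $\cB$ differs by $\cO(r^\kappa w)$ from a function independent of $y'$. Thus (a) and \eqref{eq: b} give, for small $\theta_0$,
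\begin{equation}\label{eq: barrier}
\cL\cB\leq-cr^{-2}wb\qquad\text{on }T.
\end{equation}

Define weighted norms by taking suprema over the points of $T$:
\[
\|u\|_2=\sup w^{-1}|u|_{2,\alpha},\qquad\|p\|_0=\sup r^2(wb)^{-1}|p|_{0,\alpha}.
\]
Exhaust $T\cup\partial T$, where $\partial T=\widehat\Sigma\cap\{r=\rho>0\}$, by increasing compact smooth domains $T_j\supset T\cap\{\theta\geq1/j\}$. By \eqref{eq: barrier}, the maximum principle holds for $\cL$ on $T_j$. So the problem $\cL u_j=p$ with zero boundary values has a unique solution, and $|u_j|\leq C\|p\|_0\cB$. If $p$ has one sign then the $u_j$ are monotone in $j$. Splitting $p$ into positive and negative parts, we see that the $u_j$ converge to a solution, $\cL^{-1}p$, which depends linearly on $p$ and vanishes on $\partial T$. In the charts of Step 2, rescaled to unit size, the operator is uniformly elliptic and both its coefficients and $\partial T$ are uniformly smooth. Schauder estimates therefore give $\|\cL^{-1}p\|_2\leq C\|p\|_0$.

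By (b), (c) and \eqref{eq: b},
\[
\|\cM(0)\|_0\leq C\varepsilon,\qquad\|Q(u)-Q(\tilde u)\|_0\leq C(\|u\|_2+\|\tilde u\|_2)\|u-\tilde u\|_2.
\]
For small $\theta_0$, the map $u\mapsto\cL^{-1}(\cM(0)-Q(u))$ is thus a contraction of a ball $\{\|u\|_2\leq C'\varepsilon\}$. Its fixed point solves $\cM(u)=0$. Interior regularity and (b) then give $u=\cO(\varepsilon w)$ on $T\cap\{r\leq3\rho/4\}$.

\bigskip

\emph{Step 4: the set and the metric.} Let $\eta$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and supported in $[0,\frac34)$. Extend $\hat u=\eta(r/\rho)u$ by zero to $\widehat\Sigma$, and set
\[
\Psi_1(x,y)=\big(x+\chi(\sigma/r)\,(\hat u\nu)(\pi(x,y)),\,y\big),\qquad\Psi=\Psi_0\circ\Psi_1,\qquad\Omega=\Psi(\widehat\Omega).
\]
The displacement of $\Psi_1$ is supported in $\cN\cap\{r\leq\rho\}$, where it is $\cO(\varepsilon w)$ and hence $\cO(\varepsilon r)$. So $\Psi$ is a bi-Lipschitz homeomorphism onto its image which fixes the axis and is a smooth diffeomorphism off it. The metric $g_2=\Psi^*g_0$ satisfies $g_2=g_0+\cO(r^\kappa+\varepsilon)$.

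Let $H+e$ be the $g_2$-mean curvature of $\widehat\Sigma$. By Step 3, $e=0$ where $r<\rho/2$. Where $r\geq\rho/2$, the hypersurface $\Psi_1(\widehat\Sigma)$ differs from $\bC\times\Gamma$ by $\cO(r^N)$ for every $N$. Hence $e=\cO(r^N)$ on all of $\widehat\Sigma$, for every $N$. Define
\[
\hat f=-\chi(\sigma/r)\,\sigma\cdot\Big(\frac{e}{n|d\sigma|_{g_2}}\Big)\circ\pi,\qquad g'=e^{2\hat f}g_2.
\]
On $\widehat\Sigma$, $\hat f$ vanishes and has $g_2$-normal derivative $-e/n$. So $\widehat\Sigma$ has mean curvature $H$ with respect to $g'$. The function $f=\hat f\circ\Psi^{-1}$ is smooth off the axis and is $\cO(r^N)$ for every $N$. It therefore extends smoothly across the axis, where it vanishes to infinite order, and $g'=\Psi^*(e^{2f}g_0)$.

The boundary of $\Omega$ is smooth off the axis, has locally finite area, and meets the axis exactly in $\{0\}\times K$. Near $(0,y_0)$, with $y_0\in K$, we have $\lambda(y)\leq C\dist(y,y_0)^2$, and $\Psi$ moves points by at most $C(\lambda+r^{1+\kappa})$. The blow-ups of $\Omega$ at $(0,y_0)$ thus converge to $\Omega(0)\times\R^\ell$. This proves conclusion 2.

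\bigskip

\emph{Step 5: minimality.} We work in $\{0<r<r_1\}$, with $r_1$ and $\theta_0$ so small that $\delta=r_1^\kappa+\varepsilon$ is as small as required below. There $g'=g_0+\cO(\delta)$ and $Hr\leq C\delta$. Operators without a subscript refer to $g_0$. Let $J=dV_{g'}/dV_{g_0}$, and let $X(x,y)=X_{\lambda(y)}(x)$, which is tangent to the slices. Its divergence is the slicewise divergence estimated in Lemma \ref{lem: field}. On $\cN$ put
\[
Y_0=\nabla_x\sigma,\qquad Y_1=\frac{\nabla^{g'}\sigma}{|d\sigma|_{g'}},\qquad D=JY_1-Y_0.
\]
By \eqref{eq: tilt}, $D=\cO(\delta)$. Writing $\chi$ for $\chi(\sigma/r)$, we define
\[
X'=J^{-1}(X+\chi D).
\]
On $\widehat\Sigma$ we have $X=Y_0$, so $X'=Y_1$ is the outward $g'$-unit normal.

We claim that $|X'|_{g'}\leq1$. Where $t\geq\delta_0/4$, this follows from Lemma \ref{lem: field}(i) for small $\delta$. Elsewhere $\chi=1$ and $X'=Y_1+J^{-1}Y$, where $Y=X-Y_0$. By Lemma \ref{lem: field},
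\[
|Y|\leq Ct,\qquad2Y_0\cdot Y=|X|^2-1-|Y|^2\leq-ct^2-|Y|^2.
\]
Since $Y$ is tangent to the slices, $g'(Y_1,Y)=Y_0\cdot Y/|d\sigma|_{g'}$. Therefore
\[
|X'|_{g'}^2\leq1-(1-C\delta)(ct^2+|Y|^2)+(1+C\delta)|Y|^2\leq1.
\]

Next, we compute
\begin{equation}\label{eq: div}
J(\dv_{g'}X'-H)=\dv X+\chi(\dv D-JH)+\nabla\chi\cdot D-(1-\chi)JH.
\end{equation}
On $\widehat\Sigma$ we have $\dv(JY_1)=JH$ by Step 4, and $\dv Y_0=0$ because the slices of $\widehat\Sigma$ are minimal. So $\dv D-JH$ is $\cO(\delta/r)$ and vanishes on $\widehat\Sigma$. It is consequently bounded by $C\delta t/r$ on $\cN$. The last two terms of \eqref{eq: div} obey the same bound, since they vanish where $t<\delta_0/4$. By Lemma \ref{lem: field}(iii), the right-hand side of \eqref{eq: div} has the sign of $\sigma$ on $\cN\cup\{\sigma>0\}$. On the remaining set, $\{\sigma<0\}\setminus\cN$, it equals $\dv X-JH$, which is non-positive because $H\geq0$. Thus
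\begin{equation}\label{eq: sign}
\sgn(\sigma)(\dv_{g'}X'-H)\geq0\qquad\text{almost everywhere.}
\end{equation}

Choose a ball $B$ with $B\times\Gamma\subset\subset\Psi(\{r<r_1\})$. Push $X'$ forward by $\Psi$, keeping its name, and work in the smooth metric $e^{2f}g_0$. Suppose that $E\Delta\Omega\subset\subset B\times\Gamma$. Take cutoff functions $0\leq\omega_j\leq1$ which vanish near the axis, converge to $1$ off it, and satisfy $\int|\nabla\omega_j|\to0$; these exist because the axis has codimension at least two. The field $\omega_jX'$ is continuous and has bounded divergence, so by mollification the Gauss--Green formula applies to it. With \eqref{eq: sign}, and perimeters taken in $B\times\Gamma$, we get
\begin{align*}
H\int\omega_j(1_E-1_\Omega)&\leq\int\omega_j(1_E-1_\Omega)\dv X'\\
&\leq\Per(E)-\int_{\partial\Omega}\omega_j\,d\mathcal H^n+\int|\nabla\omega_j|.
\end{align*}
The axis is $\mathcal H^n$-null, so letting $j\to\infty$ gives $H(\Vol(E)-\Vol(\Omega))\leq\Per(E)-\Per(\Omega)$. This is conclusion 1.
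\end{proof}

\section{Applications}\label{sec: applications}

\subsection{Topological types}

Taking $W=\emptyset$ in Theorem \ref{thm: localisation} shows that smooth domains are subject to no obstruction at all.

\begin{theorem}\label{thm: smooth}
Let $\Omega\subset(M,g)$ be an open set with non-empty smooth boundary, lying locally on one side of it. For all $H\in\R$ and $s\in(0,1)$ there is a metric conformal to $g$, and equal to $g$ along $\partial\Omega$, in which $\partial\Omega$ has mean curvature $H$ and $\Omega$ is the unique isoperimetric region of volume fraction $s$ (up to its complement when $s=\frac12$).
\end{theorem}

\begin{remark}
In \cite[Theorem 2 and Remark 4]{MN26a} the boundary is connected and its mean curvature is zero or small. Theorem \ref{thm: smooth} applies, for instance, to any finite union of disjoint closed balls and spherical shells (after taking the interior), in any conformal class.
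\end{remark}

\subsection{Singular sets}

Combining Theorems \ref{thm: localisation} and \ref{thm: models}, we can prescribe the singular set as a subset of $M$.

\begin{theorem}\label{thm: singular}
Let $n+1\geq8$. For $i=1,\dots,k$, let $\bC_i\subset\R^{m_i+1}$ be a strictly stable, strictly minimising regular hypercone, and let $\Gamma_i\subset M$ be an embedded submanifold, not necessarily compact, of codimension $m_i+1$ and with trivial normal bundle. Let $K_i\subset\Gamma_i$ be pairwise disjoint, non-empty compact sets. For all $H\in\R$ and $s\in(0,1)$ there are a metric on $M$ and a region $\Omega$, with boundary $\Sigma$, such that:
\begin{enumerate}
\item $\Omega$ is the unique isoperimetric region of volume fraction $s$ (up to its complement when $s=\frac12$), and $\Reg(\Sigma)$ has mean curvature $H$.
\item $\Sing(\Sigma)=K_1\cup\dots\cup K_k$, and at each point of $K_i$ the unique tangent cone is $\bC_i\times\R^{n-m_i}$.
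\end{enumerate}
\end{theorem}

\begin{proof}
Choose pairwise disjoint compact smooth domains $\Gamma_i'\subset\Gamma_i$ containing $K_i$ in their relative interiors. Apply Theorem \ref{thm: models} to $\bC_i$, $K_i$ and $H$, taking for $\Gamma$ the double of $\Gamma_i'$ with any metric. The normal bundles are trivial, so there are disjoint embeddings of $B\times\mathrm{int}(\Gamma_i')$ in $M$ which extend the inclusions of $\mathrm{int}(\Gamma_i')$, where $B$ denotes a small ball in $\R^{m_i+1}$. We use them to transplant the model sets, $\Omega_i$, and the model metrics. A partition of unity gives a metric $g$ on $M$ which agrees with the $i$th model near $K_i$.

By Sard's theorem there is a compact smooth domain $D_i\subset B\times\mathrm{int}(\Gamma_i')$, containing $K_i$ in its interior, whose boundary is transverse to $\partial\Omega_i$. Round the corner of each $\Omega_i\cap\mathrm{int}(D_i)$, and let $\Omega$ be the union of the resulting sets. It is a region which agrees with $\Omega_i$ near $K_i$, and it satisfies conclusion 2. It minimises $\Per_g-H\Vol_g$ in disjoint neighbourhoods of the $K_i$, hence in their union, and so it is a volume-constrained minimiser there. Theorem \ref{thm: localisation} now gives conclusion 1, without changing the metric near the singular set.
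\end{proof}

Using the Simons cone and a coordinate subspace of a chart, we obtain:

\begin{corollary}\label{cor: fractal}
Let $n+1\geq8$, $H\in\R$ and $s\in(0,1)$. Every compact set $K\subset\R^{n-7}$, placed in a coordinate chart of $M$, is the singular set of an isoperimetric boundary of mean curvature $H$ and volume fraction $s$, for some metric on $M$. In particular, every number in $[0,n-7]$ occurs as the Hausdorff dimension of such a singular set.
\end{corollary}

\begin{remark}
The singular sets of \cite[Theorem 3]{MN26a} correspond to the case of Theorem \ref{thm: singular} in which $H=0$, each $K_i=\Gamma_i$ is closed, and $M$ and the $\Gamma_i$ are orientable. When $H=0$ and $K_i=\Gamma_i$, the strictness assumptions can be dropped as well. Indeed, by slicing, $\bC\times\Gamma$ is area-minimising in the product metric for every area-minimising regular hypercone $\bC$, and it can replace the model in the proof above. For homologically minimising hypersurfaces with isolated singularities, the corresponding statement is due to Zhang \cite{Z15}.
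\end{remark}

\begin{remark}
Our metrics are smooth, but the constructions do not produce real analytic ones. In contrast with Theorem \ref{thm: smooth}, Theorem \ref{thm: singular} does not prescribe the conformal class: near the singular set the metric is conformal to a product.
\end{remark}

\begin{thebibliography}{MN26b}

\bibitem[CHS84]{CHS84} L. Caffarelli, R. Hardt and L. Simon. Minimal surfaces with isolated singularities. \emph{Manuscripta Math.} 48 (1984), 1--18.

\bibitem[DM14]{DM14} G. De Philippis and F. Maggi. Sharp stability inequalities for the Plateau problem. \emph{J. Differential Geom.} 96 (2014), 399--456.

\bibitem[DP09]{DP09} G. De Philippis and E. Paolini. A short proof of the minimality of Simons cone. \emph{Rend. Semin. Mat. Univ. Padova} 121 (2009), 233--241.

\bibitem[G96]{G96} K. Grosse-Brauckmann. Stable constant mean curvature surfaces minimize area. \emph{Pacific J. Math.} 175 (1996), 527--534.

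\bibitem[GMT83]{GMT83} E. Gonzalez, U. Massari and I. Tamanini. On the regularity of boundaries of sets minimizing perimeter with a volume constraint. \emph{Indiana Univ. Math. J.} 32 (1983), 25--37.

\bibitem[HS85]{HS85} R. Hardt and L. Simon. Area minimizing hypersurfaces with isolated singularities. \emph{J. Reine Angew. Math.} 362 (1985), 102--129.

\bibitem[HSp26]{HSp26} A. Halavati and L. Spolaor. On cylindrical singularities of minimal hypersurfaces. arXiv:2610.10754.

\bibitem[L26]{L26} Z. Liu. On Simon's area-minimizing hypersurfaces with fractal singular sets. arXiv:2609.31615.

\bibitem[M03]{M03} F. Morgan. Regularity of isoperimetric hypersurfaces in Riemannian manifolds. \emph{Trans. Amer. Math. Soc.} 355 (2003), 5041--5052.

\bibitem[Ma12]{Ma12} F. Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem[MN26a]{MN26a} K. Marshall-Stevens and G. Niu. Isoperimetry by stretching. arXiv:2603.12363.

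\bibitem[MN26b]{MN26b} K. Marshall-Stevens and G. Niu. Isoperimetry of singular CMC hypersurfaces. arXiv:2610.13423.

\bibitem[N24]{N24} G. Niu. Existence of singular isoperimetric regions. arXiv:2302.06910.

\bibitem[N26]{N26} G. Niu. Strict stability and strict minimality of regular area-minimizing hypercones: a quantitative characterization. arXiv:2608.27398.

\bibitem[S99]{S99} N. Smale. Singular homologically area minimizing surfaces of codimension one in Riemannian manifolds. \emph{Invent. Math.} 135 (1999), 145--183.

\bibitem[S00]{S00} N. Smale. A construction of homologically area minimizing hypersurfaces with higher dimensional singular sets. \emph{Trans. Amer. Math. Soc.} 352 (2000), 2319--2330.

\bibitem[S23]{S23} L. Simon. Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$. \emph{Ann. of Math. (2)} 197 (2023), 1205--1234.

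\bibitem[Sz21]{Sz21} G. Sz\'ekelyhidi. Minimal hypersurfaces with cylindrical tangent cones. arXiv:2107.14786.

\bibitem[W94]{W94} B. White. A strong minimax property of nondegenerate minimal submanifolds. \emph{J. Reine Angew. Math.} 457 (1994), 203--218.

\bibitem[Z15]{Z15} Y. Zhang. On realization of tangent cones of homologically area-minimizing compact singular submanifolds. arXiv:1502.03004.

\end{thebibliography}
\end{document}
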